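# Local anisotropy and the passive transport of the magnitude of the magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Away from nulls, the *magnitude* of the magnetic field in incompressible magnetohydrodynamics is written exactly as half the difference of two scalars carried by the Elsässer fields. No guide field, small amplitude or closure is needed. The source in the scalar equations is bounded, at every order, by measurable quantities; for Kolmogorov scaling with critical balance it grows at most as the logarithm of the Reynolds number. Under stated scaling bounds, the structure functions of the magnitude then follow those of true passive scalars for many turnover times, and a 4/3 law holds with an error uniform in the Reynolds number.

PACS numbers: 47.27.-i, 47.65.-d, 52.35.Ra

Much more is known about turbulent transport of passive fields than of active ones [1], and so it is useful to find an active field that contains a passive part. We are concerned with incompressible magnetohydrodynamics (MHD),

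$$
D_t\mathbf B=\mathbf B\cdot\nabla\mathbf v+\eta\nabla^2\mathbf B,\qquad
D_t\mathbf v=\mathbf B\cdot\nabla\mathbf B-\nabla P+\nu\nabla^2\mathbf v+\mathbf f. \tag{1}
$$

Here $D_t=\partial_t+\mathbf v\cdot\nabla$, the field $\mathbf B$ is in velocity units, $P$ is the total pressure, and $\mathbf f$ is a solenoidal force of zero mean. The question is in what sense the magnitude $B=|\mathbf B|$ obeys the equation of a passive scalar in a solenoidal flow $\mathbf w$,

$$
\partial_t\theta+\mathbf w\cdot\nabla\theta=\eta\nabla^2\theta . \tag{2}
$$

Bershadskii and Sreenivasan [2] found that the scaling exponents of $B$ in the solar wind match those of passive scalars up to fourth order. They wrote $D_tB=\eta\nabla^2B+\lambda B$ and argued that $\lambda$ drops out if the direction of the field is suitably random. Bruno *et al.* [3] found that the exponents vary over the solar cycle. They also objected that the resistive part of $\lambda$ need not be small, and that the required randomness fails in Alfvénic flows.

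A different explanation comes from expansions about a strong guide field, in which fluctuations of $B$ are slow waves mixed passively by Alfvén waves [4]. This limit has been justified for smooth solutions, and for weak solutions with nonvanishing limiting diffusivities [5]. Those results do not reach the inertial range. Indeed, Mason *et al.* [6] observed that pressure drives the slow waves at all scales, and concluded that they are not passive in general. The exact laws of Politano and Pouquet [7] concern the whole Elsässer energies; their splitting by polarization has been examined numerically [8].

Our purpose is to bound the departure from passivity, pressure included, directly from Eq. (1). We state three results and then derive them.

Consider smooth solutions in a periodic box of any shape. Brackets denote the average over the box and, if desired, over an ensemble. We write $\|g\|_q=\langle|g|^q\rangle^{1/q}$ and $\delta_{\mathbf r}g=g(\mathbf x+\mathbf r)-g(\mathbf x)$. The sign $\lesssim$ hides constants that do not depend on $\nu$, $\eta$, the box or the mean field.

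To deal with nulls, fix a threshold $b>0$ and a smooth function $m$ with $m(x)=x$ for $x\ge1$, $m$ constant for $x\le1/2$, and $0\le m'\le1$. Put

$$
M=b\,m(B/b),\qquad \mathbf N(\mathbf B)=\frac{\partial M}{\partial\mathbf B}=\frac{m'(B/b)}{B}\,\mathbf B .
$$

Wherever $B\ge b$, $M$ is exactly the magnitude and $\mathbf N$ the direction of the field. Everywhere,

$$
|\mathbf N|\le1,\qquad m'/B\le2/b,\qquad |\mathbf N'|\lesssim b^{-1},\qquad |\mathbf N''|\lesssim b^{-2}. \tag{3}
$$

Let $g_\tau=\Gamma_\tau*g=\exp(\tau\nabla^2)g$ be the Gaussian average of $g$ on the scale $\ell=\sqrt\tau$. The mean field $\mathbf B_\infty$ may vanish. Let $\mathbf n_\tau=\mathbf N(\mathbf B_\tau)$ and $\mathbf n=\mathbf N(\mathbf B)$. We project each scale of a vector field on the local field direction at that scale, and add the results:

$$
I[\mathbf g]=-\int_0^\infty\mathbf n_\tau\cdot\partial_\tau\mathbf g_\tau\,d\tau . \tag{4}
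$$

Since $\mathbf n_\tau\cdot\partial_\tau\mathbf B_\tau=\partial_\tau M(\mathbf B_\tau)$, we have $M=M(\mathbf B_\infty)+I[\mathbf B]$. The operator $I$ is a continuous form of Bony's paraproduct, and this telescoping is Meyer's [9]. The use of a scale-dependent field direction goes back to Refs. [4,10]. The partner of $M$ is the field-aligned velocity $U=I[\mathbf v]$.

The bounds involve three measurable quantities. Two are structure functions of first and second differences,

$$
\omega_p(\ell)=\sup_{|\mathbf r|\le\ell}\sum_{\mathbf g=\mathbf v,\mathbf B}\|\delta_{\mathbf r}\mathbf g\|_p,\qquad
\tilde\omega_p(\ell)=\sup_{|\mathbf r|\le\ell}\sum_{\mathbf g=\mathbf v,\mathbf B}\|\delta_{\mathbf r}\mathbf g+\delta_{-\mathbf r}\mathbf g\|_p .
$$

The third is the filtered stretching and tension,

$$
A_p(\ell)=\|(\mathbf B\cdot\nabla\mathbf v)_\tau\|_p+\|(\mathbf B\cdot\nabla\mathbf B)_\tau\|_p .
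$$

For a given order $1<q<\infty$ we abbreviate $\omega=\omega_{3q}$, $\tilde\omega=\tilde\omega_{3q}$ and $A=A_{3q/2}$.

The first result needs no assumption about the turbulence. *Every smooth solution of Eq. (1) satisfies*

$$
\begin{aligned}
D_tM&=\mathbf B\cdot\nabla U+\eta\nabla^2M+s_M,\\
D_tU&=\mathbf B\cdot\nabla M+\nu\nabla^2U+I[\mathbf f]+s_U,
\end{aligned}\tag{5}
$$

*where, for every $1<q<\infty$,*

$$
\|s_M\|_q+\|s_U\|_q\lesssim\frac Jb,\qquad
J=\int_0^\infty\Big[\omega A+\frac{\omega^3}{\ell}+(\nu+\eta)\Big(1+\frac\omega b\Big)\frac{\omega\tilde\omega}{\ell^2}\Big]\frac{d\ell}{\ell}. \tag{6}
$$

For $\nu=\eta$, the scalars $\theta^\pm=U\pm M$ and the Elsässer fields $\mathbf w^\pm=\mathbf v\mp\mathbf B$ diagonalize Eq. (5):

$$
\partial_t\theta^\pm+\mathbf w^\pm\cdot\nabla\theta^\pm=\eta\nabla^2\theta^\pm+I[\mathbf f]+s^\pm,\qquad M=\tfrac12(\theta^+-\theta^-), \tag{7}
$$

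with $s^\pm=s_U\pm s_M$. This is Eq. (2) with a source. At the scale $\ell$, the advection term is nominally of size $\omega^2/\ell$. Critical balance [11] means $A\lesssim\omega^2/\ell$, and then the contribution of that scale to the source is smaller than advection by the factor $\omega/b$.

To be quantitative, take the outer scale and the outer fluctuation amplitude as units, and let $b\gtrsim1$. Suppose that there are exponents $0<h\le1/3$ and $1-2h\le\beta<1$, and a dissipation scale $r_d\le1$, such that for $\ell\le1$

$$
\omega\lesssim\ell_+^h\frac{\ell}{\ell_+},\qquad
\tilde\omega\lesssim\ell_+^h\frac{\ell^2}{\ell_+^2},\qquad
A\lesssim\ell_+^{-\beta},\qquad \nu+\eta\lesssim r_d^{1+h}. \tag{8}
$$

Here $\ell_+=\max(\ell,r_d)$. For $\ell\ge1$ suppose $\omega\lesssim1$ and $A\lesssim1/\ell$. These are only upper bounds, and $h$ may depend on $q$, so that intermittency is allowed. Critical balance is $\beta=1-2h$, while isotropic fluctuations have $\beta=1-h$.

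Put $\kappa=\beta-h$, so that $1-3h\le\kappa<1$. In Eq. (6), the range $\ell>1$ contributes $O(1)$ and the range $\ell<r_d$ contributes $O(r_d^{-\kappa})$. In between, the bracket is $O(\ell^{-\kappa})$. Therefore

$$
J\lesssim\Lambda(r_d),\qquad \Lambda(x)=1+\int_x^1\ell^{-\kappa}\frac{d\ell}{\ell}\le x^{-\kappa}(1+|\ln x|). \tag{9}
$$

For Kolmogorov scaling with critical balance, $h=\beta=1/3$ and $r_d=Re^{-3/4}$, and the source is $O(\ln Re)$. By comparison, the velocity gradient that enters $\lambda$ is of order $Re^{1/2}$.

The second result concerns structure functions. Let $\nu=\eta$. Let $\Theta^\pm$ be the true passive scalars that solve Eq. (7) without $s^\pm$ and equal $\theta^\pm$ at $t=0$, and put $\Theta=(\Theta^+-\Theta^-)/2$. *If the bounds (8) hold at order $q$ up to the time $t$, then at every separation*

$$
\big|\,\|\delta_{\mathbf r}M\|_q-\|\delta_{\mathbf r}\Theta\|_q\,\big|\lesssim t\,\Lambda(r_d)/b . \tag{10}
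$$

Suppose that $\|\delta_{\mathbf r}M\|_q\gtrsim r^\alpha$, and let $t=Tr^{1-h}$ be $T$ nominal turnover times at the scale $r$. The relative error in (10) is then $O(T\Lambda r^{1-h-\alpha}/b)$. If $\alpha+\beta<1$, it tends to zero with $r_d$ throughout a range $r_d\le r\le r_d^{\,c}$ with $c<1$, even when $T$ grows as a small power of $1/r_d$. On that range the structure functions of $M$ and $\Theta$ have the same exponent and the same prefactor.

For $h=\alpha=\beta=1/3$, the relative error is $O(Tr^{1/3}\ln Re/b)$ at every order. With a guide field such that $b\gg Re^{1/4}\ln Re$, the agreement covers all $r\ge r_d$ for an outer turnover time.

The third result is an analogue of Yaglom's law [12]. Consider a statistically steady state with $\nu=\eta$ and a large-scale force, $\int_0^\infty\|\nabla^2\mathbf f_\tau\|_2\,d\tau\lesssim1$. Assume that the increments of $\mathbf v$ and $\mathbf B$ are uniformly bounded and that $\omega_3\lesssim\ell^{1/3}$. Assume also that (8) holds for $q=4/3$, that is, for $\omega_4$, $\tilde\omega_4$ and $A_2$, with $\beta<2h$. Let $G_r(\mathbf y)=r^{-3}G(\mathbf y/r)$, where $G$ is any smooth radial weight with compact support and unit integral. *Then, for $r\le1$ and uniformly in $\eta$,*

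$$
\frac14\int\nabla G_r(\mathbf y)\cdot\Big\langle\delta_{\mathbf y}\mathbf w^\pm\,\big(\mathbf n\cdot\delta_{\mathbf y}\mathbf v\pm\delta_{\mathbf y}M\big)^2\Big\rangle\,d^3y
=\chi^\pm+O\big(r^\gamma+\eta\,r^{-4/3}\big), \tag{11}
$$

*where $\chi^\pm=\eta\langle|\nabla\theta^\pm|^2\rangle$ and $\gamma=(2h-\beta)/3$.*

This is the smoothed form, in the sense of Ref. [13], of the angle-averaged relation

$$
\langle\delta w_L^\pm\,(\delta v_\parallel\pm\delta B)^2\rangle=-\tfrac43\chi^\pm r,
$$

where $L$ marks the component along the separation and $\parallel$ that along the local field. For $h=1/3$, any power-law anisotropy, $\beta<2/3$, is enough. Under critical balance, it is enough that the fourth-order exponent $\zeta_4=4h$ exceed 1, and then $\gamma=(\zeta_4-1)/3$.

We now derive Eqs. (5) and (6). Applying $I$ to Eq. (1) gives Eq. (5) with

$$
\begin{aligned}
s_M&=[D_t,I]\mathbf B-[\mathbf B\cdot\nabla,I]\mathbf v-\eta[\nabla^2,I]\mathbf B,\\
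s_U&=[D_t,I]\mathbf v-[\mathbf B\cdot\nabla,I]\mathbf B-\nu[\nabla^2,I]\mathbf v-I[\nabla P].
\end{aligned}\tag{12}
$$

Below, $\mathbf g$ and $\mathbf w$ each stand for $\mathbf v$ or $\mathbf B$. We use the standard inequalities $\omega(c\ell)\le(1+c)\omega(\ell)$, $\tilde\omega(c\ell)\le(1+c)^2\tilde\omega(\ell)$ and $\tilde\omega\le2\omega$. The derivatives of $\Gamma_\tau$ have zero integral, and its second derivatives are even. Hence

$$
\|\mathbf g_\tau-\mathbf g\|_{3q}+\ell\|\nabla\mathbf g_\tau\|_{3q}\lesssim\omega,\qquad
\ell^2\|\nabla\nabla\mathbf g_\tau\|_{3q}+\ell^3\|\nabla\nabla\nabla\mathbf g_\tau\|_{3q}\lesssim\tilde\omega . \tag{13}
$$

Because $\mathbf w$ is solenoidal, the usual commutator [14] can be written in terms of increments:

$$
\mathbf K_\tau(\mathbf w,\mathbf g)\equiv\mathbf w\cdot\nabla\mathbf g_\tau-(\mathbf w\cdot\nabla\mathbf g)_\tau
=\int(\nabla\Gamma_\tau\cdot\delta_{\mathbf y}\mathbf w)\,\delta_{\mathbf y}\mathbf g\,d^3y . \tag{14}
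$$

Thus $\|\mathbf K_\tau\|_{3q/2}\lesssim\omega^2/\ell$. Moreover, $\mathbf K_\tau$ vanishes at $\tau=0$ and at $\tau=\infty$.

In $D_tI[\mathbf g]$ we substitute $D_t\partial_\tau\mathbf g_\tau=\partial_\tau[(D_t\mathbf g)_\tau+\mathbf K_\tau(\mathbf v,\mathbf g)]$ and integrate the $\mathbf K$ term by parts in $\tau$. The derivative then falls on $\mathbf n_\tau$, which supplies the small factor. Treating $\mathbf B\cdot\nabla$ in the same way, we obtain

$$
\begin{aligned}
{}[D_t,I]\mathbf g&=\int_0^\infty\big[\partial_\tau\mathbf n_\tau\cdot\mathbf K_\tau(\mathbf v,\mathbf g)-D_t\mathbf n_\tau\cdot\nabla^2\mathbf g_\tau\big]d\tau,\\
[\mathbf B\cdot\nabla,I]\mathbf g&=\int_0^\infty\big[\partial_\tau\mathbf n_\tau\cdot\mathbf K_\tau(\mathbf B,\mathbf g)-(\mathbf B\cdot\nabla\mathbf n_\tau)\cdot\nabla^2\mathbf g_\tau\big]d\tau,\\
[\nabla^2,I]\mathbf g&=-\int_0^\infty\big[\nabla^2\mathbf n_\tau\cdot\nabla^2\mathbf g_\tau+2\,\partial_k\mathbf n_\tau\cdot\partial_k\nabla^2\mathbf g_\tau\big]d\tau .
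\end{aligned}\tag{15}
$$

The chain rule and the induction equation give

$$
\begin{aligned}
D_t\mathbf n_\tau&=\mathbf N'\big[(\mathbf B\cdot\nabla\mathbf v)_\tau+\mathbf K_\tau(\mathbf v,\mathbf B)+\eta\nabla^2\mathbf B_\tau\big],\\
\mathbf B\cdot\nabla\mathbf n_\tau&=\mathbf N'\big[(\mathbf B\cdot\nabla\mathbf B)_\tau+\mathbf K_\tau(\mathbf B,\mathbf B)\big],\\
\partial_\tau\mathbf n_\tau&=\mathbf N'\nabla^2\mathbf B_\tau,\qquad
\nabla^2\mathbf n_\tau=\mathbf N'\nabla^2\mathbf B_\tau+\mathbf N''(\partial_k\mathbf B_\tau,\partial_k\mathbf B_\tau).
\end{aligned}\tag{16}
$$

Insert (16) in (15), and use (3), (13), (14), Hölder's inequality and $d\tau=2\ell\,d\ell$. Every term of (12) except the pressure is then $O(J/b)$ in $L^q$.

The pressure needs more care, because it receives contributions from all smaller scales. We first bound derivatives along the field. Equation (14), with $\Gamma_\tau$ replaced by $\partial_k\Gamma_\tau$, shows that $\mathbf B\cdot\nabla\partial_k\mathbf g_\tau$ differs from $\partial_k(\mathbf B\cdot\nabla\mathbf g)_\tau$ by $O(\omega^2/\ell^2)$ in $L^{3q/2}$. The latter field is $O(A(\ell/2)/\ell)$. Replacing $\mathbf B$ by $\mathbf B_\tau$ in the former costs another $O(\omega^2/\ell^2)$. Since $\mathbf n_\tau$ is $\mathbf B_\tau$ times a factor of at most $2/b$,

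$$
\|(\mathbf n_\tau\cdot\nabla)\nabla\mathbf g_\tau\|_{3q/2}\lesssim\frac{E(\ell)}{b\ell},\qquad E(\ell)=A(\ell/2)+\frac{\omega^2}{\ell}. \tag{17}
$$

Note that $\int\omega E\,d\ell/\ell\lesssim J$.

Now $I[\nabla P]=-\int\mathbf n_\tau\cdot\nabla\nabla^2P_\tau\,d\tau$, and $\nabla^2P=\partial_i\partial_j(B_iB_j-v_iv_j)$. For each of the two products we use Johnson's representation of the Gaussian subscale stress [15]. It follows on integrating $\partial_\sigma[\Gamma_{\tau-\sigma}*(g_{i\sigma}g_{j\sigma})]$ from $0$ to $\tau/2$:

$$
\partial_i\partial_j(g_ig_j)_\tau=\Gamma_{\tau/2}*Y_{\tau/2}+2\int_0^{\tau/2}\partial_i\partial_j\Gamma_{\tau-\sigma}*Z^{ij}_\sigma\,d\sigma , \tag{18}
$$

where $Y_\sigma=\partial_jg_{i\sigma}\,\partial_ig_{j\sigma}$ and $Z^{ij}_\sigma=\nabla g_{i\sigma}\cdot\nabla g_{j\sigma}$. Let $Q_\sigma$ denote either of these, and put $\rho=\sqrt\sigma$. By (13) and (17),

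$$
\|Q_\sigma\|_{3q/2}\lesssim\frac{\omega(\rho)^2}{\rho^2},\qquad
\|\nabla\cdot(\mathbf n_\sigma Q_\sigma)\|_q\lesssim\frac{\omega(\rho)E(\rho)}{b\rho^2}. \tag{19}
$$

For any smooth, rapidly decaying kernel $H$,

$$
\mathbf n_\tau\cdot\nabla(H*Q_\sigma)=H*\nabla\cdot(\mathbf n_\sigma Q_\sigma)
+\int\nabla H(\mathbf y)\cdot[\mathbf n_\tau(\mathbf x)-\mathbf n_\sigma(\mathbf x-\mathbf y)]\,Q_\sigma(\mathbf x-\mathbf y)\,d^3y . \tag{20}
$$

For $\sigma\le\tau$, the square bracket is $O\big((1+|\mathbf y|/\ell)\,\omega(\ell)/b\big)$ in $L^{3q}$.

For the $Y$ term of (18), both parts of (20) are $O(\omega E/b\ell^2)$, with $E$ taken at a scale comparable to $\ell$. They integrate to $O(J/b)$.

For the $Z$ term, we integrate the first part of (20) over $\tau$ before $\sigma$. On fields of zero mean,

$$
\int_{2\sigma}^\infty\partial_i\partial_je^{(\tau-\sigma)\nabla^2}d\tau=-\partial_i\partial_j\nabla^{-2}e^{\sigma\nabla^2}.
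$$

The operator $\partial_i\partial_j\nabla^{-2}$ is bounded on $L^q$ for $1<q<\infty$, with a bound independent of the periods [16]. By (19), this part is $O(J/b)$. The second part of (20) contributes at most a constant times

$$
\frac1b\int_0^\infty\frac{d\rho}{\rho}\,\omega(\rho)^2\int_\rho^\infty\frac{\omega(\ell)}{\ell^2}\,d\ell
\le\frac{3}{2b}\int_0^\infty\frac{\omega^3}{\ell}\frac{d\ell}{\ell}. \tag{21}
$$

To check (21), put $\xi=\omega/\ell^{1/3}$. The integrand, with respect to $d\rho\,d\ell/\rho\ell$, becomes $(\rho/\ell)^{2/3}\xi(\rho)^2\xi(\ell)$, and we use $3\xi(\rho)^2\xi(\ell)\le2\xi(\rho)^3+\xi(\ell)^3$. This completes the proof of (6).

The estimate (10) follows at once. The difference $\theta^\pm-\Theta^\pm$ starts from zero and solves Eq. (2) with the source $s^\pm$. Advection by a solenoidal flow and diffusion do not increase any $L^q$ norm. So $\|\theta^\pm-\Theta^\pm\|_q\le\int_0^t\|s^\pm\|_q\,dt'$, and (10) follows from (6), (9) and the triangle inequality.

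For the law (11), we need first to relate increments of $I[\mathbf g]$ to those of $\mathbf g$. From (4),

$$
\delta_{\mathbf r}I[\mathbf g]-\mathbf n\cdot\delta_{\mathbf r}\mathbf g
=-\int_0^\infty\big[\delta_{\mathbf r}\mathbf n_\tau\cdot\partial_\tau\mathbf g_\tau(\mathbf x+\mathbf r)+(\mathbf n_\tau-\mathbf n)\cdot\delta_{\mathbf r}\partial_\tau\mathbf g_\tau\big]d\tau .
$$

For $\ell<r$, both differences of directions are $O(\omega_{2p}(r)/b)$ in $L^{2p}$. For $\ell>r$, we bound $\delta_{\mathbf r}$ by $r$ times a gradient. Then (13) gives

$$
\|\delta_{\mathbf r}I[\mathbf g]-\mathbf n\cdot\delta_{\mathbf r}\mathbf g\|_p\lesssim\frac1b\Big[\omega_{2p}(r)\int_0^r\omega_{2p}\frac{d\ell}{\ell}+r\int_r^\infty\omega_{2p}^2\frac{d\ell}{\ell^2}\Big]. \tag{22}
$$

Bounded increments imply $\omega_{2p}^2\lesssim\omega_p$ and $\omega_6^6\lesssim\omega_4^4$. The energy balance gives $\eta\langle|\nabla\mathbf v|^2+|\nabla\mathbf B|^2\rangle=\langle\mathbf f\cdot\mathbf v\rangle\lesssim1$, so that $\omega_2\lesssim\min(1,\ell\eta^{-1/2})$. Dropping the superscripts $\pm$, we find from (22)

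$$
\begin{gathered}
\|\delta_{\mathbf r}\theta\|_4\lesssim r^h,\qquad \|\delta_{\mathbf r}\theta\|_3\lesssim r^{1/3},\qquad
\|\delta_{\mathbf r}\theta\|_2\lesssim r\eta^{-1/2}(1+|\ln r|),\\
\|\delta_{\mathbf r}U-\mathbf n\cdot\delta_{\mathbf r}\mathbf v\|_3\lesssim r^{4h/3}.
\end{gathered}\tag{23}
$$

Now let $\mathbf w$ be the Elsässer field that carries $\theta$, and define

$$
\Phi_r=\frac14\int\nabla G_r\cdot\langle\delta_{\mathbf y}\mathbf w\,(\delta_{\mathbf y}\theta)^2\rangle\,d^3y+\frac\eta2\int\nabla^2G_r\,\langle(\delta_{\mathbf y}\theta)^2\rangle\,d^3y .
$$

Expanding the increments shows that $\Phi_r=\langle(G_r*\theta)(\mathbf w\cdot\nabla\theta-\eta\nabla^2\theta)\rangle$. In the steady state, Eq. (7) therefore gives

$$
\Phi_r=\langle(G_r*\theta)(I[\mathbf f]+s)\rangle,\qquad \chi=\langle\theta\,(I[\mathbf f]+s)\rangle . \tag{24}
$$

Hölder's inequality with exponents $4$ and $4/3$ yields

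$$
|\Phi_r-\chi|\lesssim r^h\Lambda(r_d). \tag{25}
$$

This is not yet uniform in $\eta$. To make it so, we apply the same argument to filtered fields.

Put $\mu=r^{1+3\gamma}$. Since $3\gamma=h-\kappa$ and $\kappa<1/3$, Eq. (9) gives

$$
r^h\Lambda(\mu)\le r^{3\gamma(1-\kappa)}(1+|\ln\mu|)\lesssim r^\gamma . \tag{26}
$$

If $\mu<r_d$, then $\Lambda(r_d)\le\Lambda(\mu)$, and (25) already gives $|\Phi_r-\chi|\lesssim r^\gamma$.

Suppose then that $\mu\ge r_d$. Let a bar mark quantities built from $\bar{\mathbf v}=\mathbf v_{\mu^2}$ and $\bar{\mathbf B}=\mathbf B_{\mu^2}$. These fields solve Eq. (1) with an additional force in each equation. Each force is the solenoidal part of the divergence of a sum of subscale stresses $R=(g_iw_j)_{\mu^2}-\bar g_i\bar w_j$, which obey [14]

$$
\|R\|_{p/2}+\mu\|\nabla R\|_{p/2}\lesssim\omega_p(\mu)^2 . \tag{27}
$$

Any such force $\boldsymbol\phi$ thus has $\|\boldsymbol\phi_\tau\|_2\lesssim\mu^{2h}/\max(\ell,\mu)$. By (13) and (27), the filtered fields satisfy (8) with $\mu$ in place of $r_d$.

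The additional forces enter the derivation of (5) and (6) in only two places. They add a term $\bar I[\boldsymbol\phi]$ to Eq. (7). The force in the induction equation also appears in the first line of (16), where it adds $\|\boldsymbol\phi_\tau\|_2$ to $A$; this respects (8). Hence $\|\bar s\|_{4/3}\lesssim\Lambda(\mu)$. An integration by parts in (4) gives

$$
\bar I[\boldsymbol\phi]=\bar{\mathbf n}\cdot\boldsymbol\phi+\int_0^\infty\partial_\tau\bar{\mathbf n}_\tau\cdot\boldsymbol\phi_\tau\,d\tau ,
$$

and the integral is also $O(\Lambda(\mu))$ in $L^{4/3}$.

Next, $\theta-\bar\theta$ is the part $\tau<\mu^2$ of the integral $I[\mathbf v\pm\mathbf B]$. Its norms in $L^4$, $L^3$ and $L^2$ are therefore $O(\mu^h)$, $O(\mu^{1/3})$ and $O(\mu\eta^{-1/2})$. The same bounds hold for $\mathbf w-\bar{\mathbf w}$. With (23) they give

$$
|\Phi_r-\bar\Phi_r|\lesssim(\mu/r)^{1/3}+(\mu/r)(1+|\ln r|)\lesssim r^\gamma , \tag{28}
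$$

and likewise at $r/2$ with the same filter.

Put $\psi=(G_r-G_{r/2})*\bar\theta$, so that $\|\psi\|_4\lesssim r^h$ and $\|\nabla\psi\|_3\lesssim r^{-2/3}$. The filtered version of (24) gives

$$
|\bar\Phi_r-\bar\Phi_{r/2}|\lesssim r^h\Lambda(\mu)+|\langle\psi\,\bar{\mathbf n}\cdot\boldsymbol\phi\rangle| .
$$

In the last term, move the divergence in $\boldsymbol\phi$ onto $\psi\bar{\mathbf n}$. The solenoidal projection is bounded on $L^{3/2}$ and $L^2$ [16], so

$$
|\langle\psi\,\bar{\mathbf n}\cdot\boldsymbol\phi\rangle|\lesssim\|\nabla\psi\|_3\|R\|_{3/2}+\|\psi\|_4\|\nabla\bar{\mathbf n}\|_4\|R\|_2
\lesssim(\mu/r)^{2/3}+r^h\mu^{3h-1}\lesssim r^\gamma .
$$

The last step uses $1-3h\le\kappa$ and (26). Together with (28), this proves $|\Phi_r-\Phi_{r/2}|\lesssim r^\gamma$.

We now halve $r$ repeatedly until $r^{1+3\gamma}<r_d$, and apply (25) there. The errors form a geometric series, so $|\Phi_r-\chi|\lesssim r^\gamma$ for all $r\le1$. By (23), the resistive part of $\Phi_r$ is $O(\eta r^{-4/3})$. Replacing $\delta U$ by $\mathbf n\cdot\delta\mathbf v$ costs $O(r^{(4h-1)/3})$, which is $O(r^\gamma)$ because $\beta\ge1-2h$. This establishes (11).

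Two examples, both with $\nu=\eta$ and $\mathbf f=0$, show that the form of the result cannot be simplified.

First, the advecting field cannot be taken to be $\mathbf v$. An exact solution of Eq. (1) is

$$
\mathbf v=\mathbf B-\mathbf B_\infty=\mathbf a\,e^{-\eta k^2t}\sin(\mathbf k\cdot\mathbf x+\mathbf k\cdot\mathbf B_\infty t),\qquad \mathbf a\perp\mathbf k .
$$

Take $a\ll B_\infty$, with $\mathbf a$ nearly along $\mathbf B_\infty$, and impose critical balance, $\mathbf k\cdot\mathbf B_\infty\approx ka$. Then $D_tB-\eta\nabla^2B$ is of order $ka^2$, the nominal size of advection, however large $B_\infty$ is. The term $\lambda B$ of Ref. [2] does not disappear. By Eq. (5) it equals $\mathbf B\cdot\nabla U+s_M$ wherever $B>b$, and its main part carries the magnitude along field lines.

Second, a strong field without anisotropy is not enough. At one instant let

$$
\mathbf v+\mathbf B=B_\infty\mathbf e_3+\mathbf e_2\sin(x_1+x_3),\qquad
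\mathbf v-\mathbf B=-B_\infty\mathbf e_3+\mathbf e_1\sin x_2,
$$

and take $b=B_\infty/2$. Then $P=\frac13\cos(x_1+x_3)\cos x_2$. Since $\mathbf v-\mathbf B$ does not depend on $x_3$, Eqs. (12), (15) and (16) give $s^+=-\partial_3P+O(1/B_\infty)$. The source remains of order unity as $B_\infty\to\infty$. So the term $\omega A$ in (6), which is of order $B_\infty$ here, cannot be removed.

The limits of these results should be kept in view. Equations (5)–(7) are unconditional. Equations (10) and (11) rest on scaling bounds, which can be tested with data but which we have not derived from the dynamics. The lower bound on $\|\delta M\|_q$ used after (10) requires that the slow fluctuations be appreciably excited, in agreement with Ref. [6]. The comparison (10) lasts for many turnover times, but not indefinitely. Finally, the scalars are mixed by the Elsässer fields, so nothing here forces their exponents to equal those measured in nonconducting fluids, or to be the same in all states of the solar wind [3]. Compressible and kinetic effects have not been treated.

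To summarize, the magnitude of the magnetic field is, away from nulls, exactly half the difference of two scalars advected by the Elsässer fields, with a source controlled by Eq. (6). When the fluctuations are elongated along the local field, this source becomes negligible at small scales, with or without a guide field. The magnitude then shares its structure functions with true passive scalars in the sense of Eq. (10), and enters the 4/3 law (11). No randomness of the field direction is required.

---

[1] B. I. Shraiman and E. D. Siggia, Nature **405**, 639 (2000); G. Falkovich, K. Gawędzki and M. Vergassola, Rev. Mod. Phys. **73**, 913 (2001).

[2] A. Bershadskii and K. R. Sreenivasan, Phys. Rev. Lett. **93**, 064501 (2004).

[3] R. Bruno, V. Carbone, S. Chapman, B. Hnat, A. Noullez and L. Sorriso-Valvo, arXiv:astro-ph/0702114.

[4] J. Maron and P. Goldreich, Astrophys. J. **554**, 1175 (2001); Y. Lithwick and P. Goldreich, Astrophys. J. **562**, 279 (2001); A. A. Schekochihin *et al.*, Astrophys. J. Suppl. **182**, 310 (2009).

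[5] H. Guillard, arXiv:1506.01843; N. Besse and C. Cheverry, arXiv:2506.19784.

[6] J. Mason, S. Boldyrev, F. Cattaneo and J. C. Perez, arXiv:1409.7196.

[7] H. Politano and A. Pouquet, Phys. Rev. E **57**, R21 (1998); Geophys. Res. Lett. **25**, 273 (1998).

[8] A. Verdini *et al.*, arXiv:1502.04705; see also R. Sasmal and S. Banerjee, arXiv:2611.09437.

[9] J.-M. Bony, Ann. Sci. École Norm. Sup. **14**, 209 (1981); Y. Meyer, Rend. Circ. Mat. Palermo, Suppl. **1**, 1 (1981). A heat flow is used similarly to choose a frame in T. Tao, *Geometric renormalization of large energy wave maps* (2004).

[10] J. Cho and E. T. Vishniac, Astrophys. J. **539**, 273 (2000).

[11] P. Goldreich and S. Sridhar, Astrophys. J. **438**, 763 (1995).

[12] A. M. Yaglom, Dokl. Akad. Nauk SSSR **69**, 743 (1949).

[13] J. Duchon and R. Robert, Nonlinearity **13**, 249 (2000).

[14] P. Constantin, W. E and E. S. Titi, Commun. Math. Phys. **165**, 207 (1994); for MHD, H. Aluie, arXiv:1701.08692.

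[15] P. L. Johnson, Phys. Rev. Lett. **124**, 104501 (2020); for MHD, D. Capocci *et al.*, arXiv:2402.10125.

[16] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton University Press, 1970); for the transfer to periodic fields, K. de Leeuw, Ann. Math. **81**, 364 (1965).
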